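\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Commuting Toeplitz operators on the polydisc]{On commuting and normal Toeplitz operators on the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two Toeplitz operators with bounded symbols commute on the Hardy space $H^2(\D^n)$. The answer was known for $n=1$ (Brown--Halmos) and $n=2$ (Ding--Sun--Zheng). We prove two main theorems.\\
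$(i)$~For every $n$, including $n=\infty$, the operators $T_f$ and $T_g$ commute if and only if $f$ and $g$ satisfy a Brown--Halmos trichotomy in each finite group of variables. No group can be omitted, even for smooth symbols.\\
$(ii)$~If $f$ is a trigonometric polynomial, or a rational function with separated denominator, then groups of at most two variables suffice. Consequently, for such $f$ and $n\geq3$, a compact commutator $[T_f,T_g]$ is zero.\\
We also characterize the normal Toeplitz operators in every dimension. On the bidisc, where non-zero compact commutators with such symbols do occur, we find all of them explicitly.
\end{abstract}

\maketitle

\section{Introduction and main results}

A basic aim in the study of Toeplitz operators is to translate algebraic relations between the operators into conditions on their symbols. For products and commutators on the Hardy space of the unit disc $\D$, this was done by Brown and Halmos \cite{BH}, and their theorems have served as the model on many other function spaces. This article concerns commutators on the polydisc.

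Let $\T^n$ be the $n$-torus with normalized Haar measure. We identify $H^2(\D^n)$ with the closed span in $L^2(\T^n)$ of the monomials $z^\alpha$, $\alpha\geq0$, and denote the orthogonal projection onto it by $P$. We allow $n=\infty$, in which case multi-indices have finitely many non-zero entries.

\begin{defn}
The \emph{Toeplitz operator} with symbol $f\in L^\infty(\T^n)$ is given by $T_fh=P(fh)$ for $h\in H^2(\D^n)$.
\end{defn}

The one-variable result reads as follows.

\begin{thm*}[Brown--Halmos \cite{BH}]
Let $f,g\in L^\infty(\T)$. Then $T_fT_g=T_gT_f$ if and only if both symbols are analytic, or both are co-analytic, or a non-trivial linear combination of them is constant.
\end{thm*}

On the polydisc, the companion problem of deciding when $T_fT_g$ is a Toeplitz operator was solved by Gu and Zheng \cite{GZ} for $n=2$, and by Ding \cite{Ding} and Gu \cite{Gu} for all finite $n$. Less is known about commutators. Lee \cite{Lee} treated the case in which one symbol is pluriharmonic. Ding, Sun and Zheng \cite{DSZ} settled the case of arbitrary bounded symbols on the bidisc, using the Berezin transform and harmonic extensions. For general $n$, Kong and Lu \cite{KL} showed that $T_f$ and $T_g$ commute exactly when the Berezin transform of their commutator is harmonic in each variable. A recent account of this history is in \cite{Chen}. As far as we know, the following question has remained open for every $n\geq3$: \textit{which pairs of bounded symbols give commuting Toeplitz operators on $H^2(\D^n)$?}

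It is not enough to impose the Brown--Halmos condition in each variable separately. For example, let
\begin{equation}\label{eq:two}
f=z_1+\bar z_1z_2+\bar z_2,\qquad h=z_1+z_2+\bar z_1\bar z_2 .
\end{equation}
Every one-variable slice of $f$ or of $h$ is the symbol of a normal operator on $H^2(\D)$. The operator $T_f$ is normal, although the range of $f$ does not lie on a line. On the other hand, $[T_h^*,T_h]$ is a projection of rank one (see Remark \ref{rem:examples}).

To state the answer, put $\N=\{1,2,\ldots\}$, $[n]=\{1,\ldots,n\}$ and $[\infty]=\N$. For a finite set $A\subseteq[n]$, write $z=(z_A,\zeta)\in\T^A\times\T^{A^c}$, and define
\[
f_{A,k}(\zeta)=\int_{\T^A}f(z_A,\zeta)\,z_A^{-k}\,dz_A\quad(k\in\Z^A),
\qquad
f_A^{\pm}=\sum_{k\in\N^A}f_{A,\pm k}\,z_A^{\pm k}.
\]
Thus $f_A^+$ is the part of the Fourier series of $f$ in which every variable from $A$ has a strictly positive exponent, and $f_A^-$ is the part in which all these exponents are strictly negative.

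\begin{thm}\label{thm:main}
Let $1\leq n\leq\infty$ and $f,g\in L^\infty(\T^n)$. Then $T_fT_g=T_gT_f$ if and only if, for every finite non-empty $A\subseteq[n]$ and almost every $\zeta\in\T^{A^c}$, at least one of the following holds.\\
$(a)$~$f_A^-(\cdot,\zeta)=g_A^-(\cdot,\zeta)=0$.\\
$(b)$~$f_A^+(\cdot,\zeta)=g_A^+(\cdot,\zeta)=0$.\\
$(c)$~There is $(c_1,c_2)\neq(0,0)$, depending on $A$ and $\zeta$, such that
\[
c_1f_A^+(\cdot,\zeta)+c_2g_A^+(\cdot,\zeta)=c_1f_A^-(\cdot,\zeta)+c_2g_A^-(\cdot,\zeta)=0 .
\]
\end{thm}

For $n=1$ this is the theorem of Brown and Halmos, and for $n=2$ it is a form of the criterion in \cite{DSZ}. The choice $g=\bar f$ describes the normal operators.

\begin{cor}\label{cor:normal}
Let $1\leq n\leq\infty$ and $f\in L^\infty(\T^n)$. Then $T_f$ is normal if and only if, for every finite non-empty $A\subseteq[n]$ and almost every $\zeta\in\T^{A^c}$, there is $\omega_A(\zeta)\in\T$ such that
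\[
f_A^-(\cdot,\zeta)=\omega_A(\zeta)\,\overline{f_A^+(\cdot,\zeta)} .
\]
\end{cor}

For finite $n$, Theorem \ref{thm:main} lists $2^n-1$ conditions. They are independent of one another, even for smooth real symbols (Proposition \ref{prop:indep}). Our second result shows that most of them become redundant as soon as one of the symbols belongs to the following class.

\begin{defn}
For finite $n$, let $\cR_n$ be the algebra of rational functions
\[
\frac{u(z_1,\ldots,z_n)}{q_1(z_1)\cdots q_n(z_n)},
\]
where $u,q_1,\ldots,q_n$ are polynomials and no $q_i$ has a zero on $\T$.
\end{defn}

Every trigonometric polynomial belongs to $\cR_n$.

\begin{thm}\label{thm:reduction}
Let $3\leq n<\infty$, $f\in\cR_n$ and $g\in L^\infty(\T^n)$. The following are equivalent.\\
$(i)$~$T_f$ and $T_g$ commute.\\
$(ii)$~$[T_f,T_g]$ is compact.\\
$(iii)$~For every two-element set $A\subseteq[n]$ and almost every $\zeta\in\T^{A^c}$, the operators $T_{f(\cdot,\zeta)}$ and $T_{g(\cdot,\zeta)}$ commute on $H^2(\D^2)$.\\
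In particular, $T_f$ is normal whenever it is essentially normal.
\end{thm}

Choe, Koo and Lee \cite{CKL} found a similar threshold between two and three variables on the Bergman space, for two pluriharmonic symbols.

The symbol $h$ in \eqref{eq:two} shows that $(ii)$ does not imply $(i)$ on the bidisc. Our last theorem describes all such examples with $f\in\cR_2$, and it makes condition $(iii)$ explicit. If $f\in\cR_2$ is analytic or co-analytic in one of the variables, then only the one-variable conditions matter, and a compact commutator is zero (Lemma \ref{lem:regular}). We therefore exclude this case. An \emph{affine change} of $(f,g)$ is its composition with an invertible affine map of $\C^2$; it multiplies $[T_f,T_g]$ by a non-zero constant. Put $\D_e=\{|z|>1\}\cup\{\infty\}$.

\begin{thm}\label{thm:bidisc}
Let $f(z,w)\in\cR_2$ be neither analytic nor co-analytic in either variable, and let $g\in L^\infty(\T^2)$. Then $[T_f,T_g]$ is compact if and only if it has finite rank. This happens if and only if, after an affine change and possibly an interchange of $z$ and $w$, one of the following holds.\\
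$(a)$~$g=0$.\\
$(b)$~$g=b(w)$ and $f=a(z)b(w)+c(z)$, where $a,b,c\in\cR_1$.\\
$(c)$~There are non-constant rational functions $p,q$, and a rational function $\phi$ with $\phi(\infty)=0$ and no pole in $p(\T)\cup q(\T)$, such that
\begin{equation}\label{eq:interp}
f+p(z)g=\phi(p(z)),\qquad f+q(w)g=\phi(q(w)).
\end{equation}
In cases $(a)$ and $(b)$ the operators commute. In case $(c)$, let $\Lambda^+$ and $\Lambda^-$ be the sets of poles of $\phi$ in $p(\D_e)\cap q(\D_e)$ and $p(\D)\cap q(\D)$, respectively. Then the operators commute if and only if $\Lambda^+=\emptyset$, or $\Lambda^-=\emptyset$, or $\Lambda^+=\Lambda^-$ consists of a single simple pole.
\end{thm}

The proof of Theorem \ref{thm:main} treats each diagonal of the matrix of $[T_f,T_g]$ as the distribution function of a complex measure on $\Z^n$. It uses two classical devices: taking differences along diagonals, as in \cite{BH}, and sending some indices to infinity, as in the work of Douglas and Howe on the quarter-plane \cite{DH}. For Theorem \ref{thm:reduction}, we continue the symbols in one variable to a pole. The leading coefficient there is a commuting pair in fewer variables, and we show that it controls the one missing condition.

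Section \ref{sec:prelim} collects elementary facts. Section \ref{sec:sums} treats finite sums of products of two Toeplitz operators, and Section \ref{sec:comm} derives Theorem \ref{thm:main} and Corollary \ref{cor:normal}. Theorems \ref{thm:reduction} and \ref{thm:bidisc} are proved in Sections \ref{sec:reduction} and \ref{sec:bidisc}. Section \ref{sec:questions} lists some problems that we leave open.

\section{Preliminaries}\label{sec:prelim}

Inequalities between multi-indices, strict or not, are meant in every coordinate. We write $\hat f$ for the Fourier transform, and abbreviate $f_{\{i\},k}$ and $f^\pm_{\{i\}}$ to $f_{i,k}$ and $f_i^\pm$. For $A=\emptyset$, the set $\N^A$ has one element and $f_{A,k}=f$. All this notation applies entrywise to pairs $F=(f,g)$. Put
\[
(x_1,x_2)\wedge(y_1,y_2)=x_1y_2-x_2y_1 .
\]

\begin{defn}
Let $A\subseteq[n]$ be finite and non-empty. A pair $F=(f,g)$ of bounded functions satisfies \emph{condition} $(C_A)$ if
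\[
F_{A,k}\wedge F_{A,-l}=0\quad\text{a.e. on }\T^{A^c}\qquad(k,l\in\N^A).
\]
\end{defn}

These conditions are invariant under affine changes. By Fubini's theorem, if $B\subseteq A$, then $F$ satisfies $(C_B)$ exactly when the slice $F(\cdot,\zeta)$ does so for almost every $\zeta\in\T^{A^c}$.

\begin{lemma}\label{lem:tri}
Condition $(C_A)$ holds if and only if, for almost every $\zeta$, one of the alternatives $(a)$, $(b)$, $(c)$ of Theorem \ref{thm:main} holds.
\end{lemma}

\begin{proof}
Let $W^\pm(\zeta)\subseteq\C^2$ be the span of the vectors $F_{A,\pm k}(\zeta)$, $k\in\N^A$. Since there are countably many pairs $(k,l)$, condition $(C_A)$ says that $\wedge$ vanishes on $W^+(\zeta)\times W^-(\zeta)$ for almost every $\zeta$. It vanishes there precisely when $W^-(\zeta)=0$, or $W^+(\zeta)=0$, or both spaces lie in one line.
\end{proof}

For the rest of this section $n$ is finite. A non-zero element of $\cR_n$ is non-zero almost everywhere on $\T^n$. Hence an identity that holds almost everywhere between elements of $\cR_n$ is an identity of rational functions. Since $\cR_n$ is the algebraic tensor product of $n$ copies of $\cR_1$, the coefficients $f_{A,k}$ of a function $f\in\cR_n$ belong to $\cR_{n-|A|}$.

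Two pairs of rational functions are \emph{parallel} if their wedge product is identically zero. Pairs that are parallel to the same non-zero pair are parallel to each other. A non-zero pair of polynomials is \emph{primitive} if its entries have no common non-constant factor. Every non-zero pair of rational functions is a rational multiple of a primitive pair in the same variables.

\begin{lemma}\label{lem:primitive}
Let $R$ be a primitive pair and $\psi$ a rational function.\\
$(i)$~If $\psi R\in\cR_n^2$, then $\psi\in\cR_n$.\\
$(ii)$~If $\psi R$ is primitive, then $\psi$ is constant.
\end{lemma}

\begin{proof}
If $\psi R$ has polynomial entries, then the reduced denominator of $\psi$ divides both entries of $R$, so $\psi$ is a polynomial. For $(i)$, apply this to $q_1(z_1)\cdots q_n(z_n)\psi$, where $q_1\cdots q_n$ is a common denominator of $\psi R$. For $(ii)$, apply it to $\psi$ and to $1/\psi$.
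\end{proof}

Put $e_a(z)=(z-a)^{-1}$ for $a\in\C\setminus\T$, and $e_\infty(z)=z$. For $s\geq1$, the function $e_a^s$ is analytic on $\T$ (that is, it lies in $H^\infty$) if $a\in\D_e$, and co-analytic if $a\in\D$. By partial fractions, these functions together with $1$ form a basis of $\cR_1$. In particular, for $h\in\cR_1$,
\begin{equation}\label{eq:poles}
\begin{split}
h^+=0&\iff h\text{ has no pole in }\D_e,\\
h^-=0&\iff h\text{ has no pole in }\D .
\end{split}
\end{equation}
Moreover, every $F\in\cR_n^2$ has a unique finite expansion
\begin{equation}\label{eq:pf}
F=F^0+\sum_{a}\sum_{s\geq1}e_a(z_1)^s\,F^{a,s},
\end{equation}
where $F^0,F^{a,s}\in\cR_{n-1}^2$ depend only on $z_2,\ldots,z_n$.

\begin{lemma}\label{lem:span}
The families $\{F_{1,k}:k\geq1\}$ and $\{F^{a,s}:a\in\D_e,\ s\geq1\}$ have the same complex linear span. So do $\{F_{1,-l}:l\geq1\}$ and $\{F^{a,s}:a\in\D,\ s\geq1\}$.
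\end{lemma}

\begin{proof}
For $k\geq1$ we have $F_{1,k}=\sum_{a\in\D_e}\sum_s\widehat{e_a^s}(k)F^{a,s}$. By \eqref{eq:poles}, the finitely many sequences $(\widehat{e_a^s}(k))_{k\geq1}$ that occur here are linearly independent. So this linear system can be solved for the $F^{a,s}$. The second assertion is proved in the same way.
\end{proof}

\section{Sums of products of Toeplitz operators}\label{sec:sums}

It costs nothing to replace the commutator by a general finite sum of products.

\begin{propn}\label{prop:sums}
Let $1\leq n\leq\infty$, and let $X=\sum_rT_{f_r}T_{g_r}$ be a finite sum with $f_r,g_r\in L^\infty(\T^n)$. For a finite, possibly empty, set $A\subseteq[n]$, consider the condition
\begin{equation}\label{eq:face}
\sum_r(f_r)_{A,k}\,(g_r)_{A,-l}=0\quad\text{a.e. on }\T^{A^c}\qquad(k,l\in\N^A).
\end{equation}
$(i)$~$X=0$ if and only if \eqref{eq:face} holds for every finite $A$.\\
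$(ii)$~If $X$ is compact, then \eqref{eq:face} holds for every finite $A\neq[n]$.\\
$(iii)$~If $n<\infty$ and \eqref{eq:face} holds for every $A\neq[n]$, then for all $\alpha,\beta\geq0$,
\begin{equation}\label{eq:corner}
\langle Xz^\beta,z^\alpha\rangle=(-1)^n\sum_r\sum_{\gamma\in\N^n}\hat f_r(\alpha+\gamma)\,\hat g_r(-\gamma-\beta).
\end{equation}
\end{propn}

\begin{proof}
For $d\in\Z^n$, define a complex measure on the countable set $\Z^n$ by
\[
\mu_d(\{\nu\})=\sum_r\hat f_r(\nu)\,\hat g_r(d-\nu).
\]
It has finite total variation by the Cauchy--Schwarz inequality. Put
\[
Q_\alpha=\{\nu:\nu\leq\alpha\},\qquad L_{A,k}=\{\nu:\nu_A=k\},\qquad d^+=(\max\{d_i,0\})_i .
\]
For $\alpha,\beta\geq0$, multiplication of the Toeplitz matrices gives
\begin{equation}\label{eq:entry}
\langle Xz^\beta,z^\alpha\rangle=\sum_r\sum_{\gamma\geq0}\hat f_r(\alpha-\gamma)\,\hat g_r(\gamma-\beta)=\mu_{\alpha-\beta}(Q_\alpha).
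\end{equation}
Thus the matrix entries of $X$ are exactly the numbers $\mu_d(Q_\alpha)$ with $\alpha\geq d^+$.

The Fourier coefficient at $j\in\Z^{A^c}$ of the function in \eqref{eq:face} is
\[
\sum_r\sum_{s\in\Z^{A^c}}\hat f_r(k,s)\,\hat g_r(-l,j-s)=\mu_d(L_{A,k}),\qquad d=(k-l,j).
\]
The requirement that $k$ and $l=k-d_A$ both lie in $\N^A$ amounts to $k>(d^+)_A$. Therefore \eqref{eq:face} is equivalent to
\begin{equation}\label{eq:flat}
\mu_d(L_{A,k})=0\qquad\big(d\in\Z^n,\ k>(d^+)_A\big).
\end{equation}

Let $m\leq n$ be finite. Expanding $\prod_{i\leq m}(1-\mathbf 1_{\{\nu_i>\alpha_i\}})$ and integrating, we obtain
\begin{equation}\label{eq:incl}
\mu_d(\{\nu:\nu_i\leq\alpha_i\text{ for }i\leq m\})=\sum_{A\subseteq[m]}(-1)^{|A|}\sum_{k>\alpha_A}\mu_d(L_{A,k}).
\end{equation}
If \eqref{eq:flat} holds for all $A$, the right side vanishes whenever $\alpha\geq d^+$. Taking $m=n$, or letting $m\to\infty$ if $n=\infty$, we get $\mu_d(Q_\alpha)=0$. Hence $X=0$. Under the hypothesis of $(iii)$, with $m=n$ and $d=\alpha-\beta$, only $A=[n]$ contributes to \eqref{eq:incl}. The substitution $k=\alpha+\gamma$ then gives \eqref{eq:corner}.

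For the remaining assertions, fix $A$, $d$ and $k>(d^+)_A$. For $B\subseteq A$ and $t\in\N$, define a multi-index by
\[
\alpha(B,t)_i=
\begin{cases}
k_i-1,&i\in B,\\
k_i,&i\in A\setminus B,\\
t,&i\notin A,\ i\leq t,\\
0,&i\notin A,\ i>t.
\end{cases}
\]
Then $\sum_{B\subseteq A}(-1)^{|B|}\mathbf 1_{Q_{\alpha(B,t)}}$ is the indicator function of $L_{A,k}\cap Q_{\alpha(\emptyset,t)}$. These sets increase to $L_{A,k}$, so
\[
\mu_d(L_{A,k})=\lim_{t\to\infty}\sum_{B\subseteq A}(-1)^{|B|}\mu_d(Q_{\alpha(B,t)}).
\]
For large $t$ we have $\alpha(B,t)\geq d^+$, and \eqref{eq:entry} gives
\[
\mu_d(Q_{\alpha(B,t)})=\langle Xz^{\alpha(B,t)-d},z^{\alpha(B,t)}\rangle .
\]
If $X=0$, then \eqref{eq:flat} follows. If $A\neq[n]$, the monomials $z^{\alpha(B,t)-d}$ tend weakly to zero as $t\to\infty$. In that case \eqref{eq:flat} already follows when $X$ is compact.
\end{proof}

\section{Commuting and normal Toeplitz operators}\label{sec:comm}

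\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:sums} to $X=T_fT_g+T_{-g}T_f$. For $A=\emptyset$, condition \eqref{eq:face} is the identity $fg-gf=0$. For $A\neq\emptyset$ it is $(C_A)$. So $T_f$ and $T_g$ commute exactly when all the conditions $(C_A)$ hold, and Lemma \ref{lem:tri} puts these in the stated form.
\end{proof}

Part $(ii)$ of the same proposition gives the following.

\begin{cor}\label{cor:compact}
If $[T_f,T_g]$ is compact, then $(C_A)$ holds for every finite non-empty $A\neq[n]$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:normal}]
Take $g=\bar f$, so that $g_{A,k}=\overline{f_{A,-k}}$. For almost every $\zeta$, the sequences $x_k=f_{A,k}(\zeta)$ and $y_k=\overline{f_{A,-k}(\zeta)}$ belong to $\ell^2(\N^A)$. Condition $(C_A)$ becomes $x_k\bar x_l=y_k\bar y_l$ for all $k,l$, that is, $\langle\cdot,x\rangle x=\langle\cdot,y\rangle y$. This holds exactly when $y$ is a unimodular multiple of $x$.
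\end{proof}

\begin{rem}\label{rem:examples}
Let $2\leq n<\infty$ and
\[
f=z_1+\bar z_1z_2+\cdots+\bar z_{n-1}z_n+\bar z_n .
\]
With $z_0=z_{n+1}=1$, we have $f_i^+=\bar z_{i-1}z_i$ and $f_i^-=\bar z_iz_{i+1}$, while $f_A^\pm=0$ for $|A|\geq2$. Hence $T_f$ is normal. The functions $1,f,\bar f$ are linearly independent, so the range of $f$ does not lie on a line. This operator is classical: it is multiplication by the standard character of $SU(n+1)$, written in the basis of irreducible characters.

Next let $h=z_1^m+z_2+\bar z_1^m\bar z_2$ on $\T^2$, with $m\geq1$. The pair $(\bar h,h)$ satisfies $(C_{\{1\}})$ and $(C_{\{2\}})$. By \eqref{eq:corner}, $[T_h^*,T_h]$ is the projection onto the span of $1,z_1,\ldots,z_1^{m-1}$. Thus commutators of every finite rank occur on the bidisc. In contrast, a semi-commutator $T_fT_g-T_{fg}$ of finite rank is zero there \cite{GZ}.
\end{rem}

We close this section by showing that Theorem \ref{thm:main} contains no superfluous condition.

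\begin{propn}\label{prop:indep}
Let $n<\infty$ and $\emptyset\neq A\subseteq[n]$. There are real $f,g\in C^\infty(\T^n)$ that satisfy $(C_B)$ for every non-empty $B\neq A$, but not $(C_A)$. For $A=[n]$, they can be chosen with $[T_f,T_g]$ compact and non-zero.
\end{propn}

\begin{proof}
Let $m=|A|$. Choose a non-zero smooth function $u\geq0$ on $\T$, supported in $\{|\arg z|<\pi/(4m)\}$, with $u(\bar z)=u(z)$. Then $c:=\hat u(1)=\hat u(-1)>0$. Put $v(z)=u(e^{-\pi i/(2m)}z)$, so that $uv=0$, and let
\[
f=\prod_{j\in A}u(z_j),\qquad g=\prod_{j\in A}v(z_j).
\]
If $B\not\subseteq A$, then $F_B^\pm=0$. If $B\subsetneq A$, then both terms of $F_{B,k}\wedge F_{B,-l}$ contain a factor $u(z_j)v(z_j)=0$. However, for $k=(1,\ldots,1)$,
\[
F_{A,k}\wedge F_{A,-k}=c^{2m}\,(1,-i)\wedge(1,i)\neq0 .
\]
Finally, semi-commutators with continuous symbols are compact on $H^2(\D)$, so $T_uT_v$ is compact. For $A=[n]$, it follows that $T_fT_g=(T_uT_v)^{\otimes n}$ and its adjoint $T_gT_f$ are compact.
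\end{proof}

\section{Reduction to two variables}\label{sec:reduction}

From now on $n$ is finite. We first show that the one-variable conditions transfer the rationality of $f$ to $g$, in all the variables where it is needed.

\begin{lemma}\label{lem:regular}
Let $f\in\cR_n$, $g\in L^\infty(\T^n)$ and $\emptyset\neq A\subseteq[n]$. Suppose that $(C_{\{i\}})$ holds for every $i\in A$.\\
$(i)$~If $f_i^+=0$ or $f_i^-=0$ for some $i\in A$, then $(C_A)$ holds.\\
$(ii)$~Otherwise, for each $i\in A$, almost every slice of $g$ in the variable $z_i$ is an affine function of the corresponding slice of $f$. Moreover, $g(\cdot,\zeta)\in\cR_{|A|}$ for almost every $\zeta\in\T^{A^c}$.
\end{lemma}

\begin{proof}
$(i)$ If $f_i^+=f_i^-=0$, then $f_A^\pm=0$ and $(C_A)$ is clear. Suppose that $f_i^-=0$ and $f_{i,k}\neq0$ for some $k\geq1$. Then $f_{i,k}\neq0$ almost everywhere, and
\[
f_{i,k}\,g_{i,-l}=g_{i,k}\,f_{i,-l}=0\qquad(l\geq1).
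\]
So $g_i^-=0$. It follows that $f_A^-=g_A^-=0$, which gives $(C_A)$. The case $f_i^+=0$ is symmetric.

$(ii)$ Fix $i\in A$. Almost every slice of $f$ in the variable $z_i$ is neither analytic nor co-analytic. By Lemma \ref{lem:tri}, the corresponding slice of $g$ is an affine function of it. Let $V_i\subseteq\cR_1$ be the finite-dimensional space spanned by $1$ and the slices of $f$ in $z_i$. Let $P_i$ be the orthogonal projection of $L^2(\T)$ onto $V_i$, acting on $L^2(\T^n)$ in the variable $z_i$. We have shown that $P_ig=g$. Hence $g=\big(\prod_{i\in A}P_i\big)g$, and so $g(\cdot,\zeta)\in\bigotimes_{i\in A}V_i$ for almost every $\zeta$.
\end{proof}

The next proposition is the main step.

\begin{propn}\label{prop:top}
Let $m\geq3$, and suppose that $F\in\cR_m^2$ satisfies $(C_A)$ for every non-empty proper subset $A$ of $[m]$. Then $F$ satisfies $(C_{[m]})$.
\end{propn}

\begin{proof}
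Put $J=\{2,\ldots,m\}$ and expand $F$ as in \eqref{eq:pf}. By Lemma \ref{lem:span} and bilinearity, for $B\subseteq J$ the condition $(C_{\{1\}\cup B})$ is equivalent to
\begin{equation}\label{eq:coef}
(F^{a,s})_{B,k}\wedge(F^{b,t})_{B,-l}=0\qquad(a\in\D_e,\ b\in\D,\ s,t\geq1,\ k,l\in\N^B).
\end{equation}
We know \eqref{eq:coef} for all $B\neq J$. Because $m\geq3$, this includes the empty set and all singletons. We have to prove it for $B=J$.

Fix $G=F^{a,s}$ and $K=F^{b,t}$ with $a\in\D_e$ and $b\in\D$. We may assume that $G_J^+\neq0$ and $K_J^-\neq0$, since otherwise there is nothing to prove. Let $\sigma$ be the largest integer with $F^{a,\sigma}\neq0$, and put $H=F^{a,\sigma}$. By \eqref{eq:coef} with $B=\emptyset$, the non-zero pairs $G$, $H$ and $K$ are parallel.

\smallskip
\emph{Step 1. The pair $H$ satisfies $(C_B)$ for every non-empty $B\subseteq J$.}

Such a set $B$ is a proper subset of $[m]$. So $F_{B,k}\wedge F_{B,-l}=0$ for $k,l\in\N^B$, as an identity of rational functions. Divide it by $e_a(z_1)^{2\sigma}$ and let $z_1\to a$. The result is $H_{B,k}\wedge H_{B,-l}=0$.

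\smallskip
\emph{Step 2. For each $j\in J$ there is a non-zero $\rho_j\in\cR_{m-2}^2$, independent of $z_1$ and $z_j$, such that}
\begin{equation}\label{eq:rho}
(G\wedge\rho_j)_j^+=0,\qquad(K\wedge\rho_j)_j^-=0,\qquad H\wedge\rho_j\text{ is independent of }z_j .
\end{equation}

Since $G_J^+\neq0$ and $K_J^-\neq0$, there are $k_0,l_0\geq1$ with $G_{j,k_0}\neq0$ and $K_{j,-l_0}\neq0$. Put $\rho_j=K_{j,-l_0}$. By \eqref{eq:coef} with $B=\{j\}$,
\begin{equation}\label{eq:outer}
(F^{a,r})_{j,k}\wedge\rho_j=0\qquad(r,k\geq1).
\end{equation}
In particular, $(G\wedge\rho_j)_j^+=(H\wedge\rho_j)_j^+=0$. Again by \eqref{eq:coef}, each $K_{j,-l}$ with $l\geq1$ is parallel to the non-zero pair $G_{j,k_0}$, and hence to $\rho_j$. Thus $(K\wedge\rho_j)_j^-=0$.

It remains to show that $(H\wedge\rho_j)_j^-=0$. Let $\tau\geq s$ be the largest integer for which $U:=(F^{a,\tau})_{j,k_0}$ is non-zero. By \eqref{eq:outer}, $U$ is parallel to $\rho_j$. For $l\geq1$, condition $(C_{\{j\}})$ gives $F_{j,k_0}\wedge F_{j,-l}=0$. Dividing by $e_a(z_1)^{\tau+\sigma}$ and letting $z_1\to a$, we obtain $U\wedge H_{j,-l}=0$. Therefore $H_{j,-l}\wedge\rho_j=0$, as required.

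\smallskip
Now split the variables by setting
\[
D=\{j\in J:H\wedge\rho_j\neq0\},\qquad E=J\setminus D .
\]
Write $H=hR$, where $h$ is rational and $R$ is primitive. If $j\in E$, then $R$ is parallel to $\rho_j$, and hence to a primitive pair that does not involve $z_j$. By Lemma \ref{lem:primitive}$(ii)$, $R$ depends only on $z_D$. If $D=\emptyset$, then $G$ and $K$ take their values in the fixed line $\C R$, and \eqref{eq:coef} holds for $B=J$. So assume that $D\neq\emptyset$.

\smallskip
\emph{Step 3. The pair $H$ is the product of a scalar function of $z_E$ and a pair depending only on $z_D$.}

By Lemma \ref{lem:primitive}$(i)$, $h\in\cR_{m-1}$. Thus, in lowest terms,
\[
h=\frac{u}{q_D(z_D)\,q_E(z_E)},
\]
where $u$ is a polynomial, and $q_D$ and $q_E$ are products of one-variable polynomials without zeros on $\T$. For $j\in D$ we have
\[
\frac1h=\frac{R\wedge\rho_j}{H\wedge\rho_j}.
\]
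Here $R$ is a pair of polynomials, while $\rho_j$ and $H\wedge\rho_j$ are independent of $z_j$. So $1/h$ is a quotient of polynomials whose denominator does not involve $z_j$. The reduced denominator $u$ divides this denominator, and so it does not involve $z_j$ either. Hence $u$ depends only on $z_E$, and
\[
H=\theta(z_E)\,M(z_D),\qquad\text{where}\quad\theta=u/q_E\neq0,\quad M=R/q_D .
\]
Since $H_{D,\nu}=\theta\,\hat M(\nu)$, Step 1 with $B=D$ now gives
\begin{equation}\label{eq:M}
\hat M(\nu)\wedge\hat M(-\nu')=0\qquad(\nu,\nu'\in\N^D).
\end{equation}

\smallskip
\emph{Step 4. Conclusion.}

The pairs $G$ and $K$ are parallel to $R$. By Lemma \ref{lem:primitive}$(i)$, $G=\psi M$ and $K=\chi M$ with $\psi,\chi\in\cR_{m-1}$. For $j\in D$, the function $M\wedge\rho_j=\theta^{-1}(H\wedge\rho_j)$ is non-zero and independent of $z_j$. So the first two identities in \eqref{eq:rho} give
\[
\psi_j^+=0,\qquad\chi_j^-=0\qquad(j\in D).
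\]
Consequently, for $k,l\in\N^J$,
\begin{align*}
\hat G(k)&=\sum_{\nu\geq k_D}\hat\psi(k_D-\nu,\,k_E)\,\hat M(\nu),\\
\hat K(-l)&=\sum_{\nu'\geq l_D}\hat\chi(\nu'-l_D,\,-l_E)\,\hat M(-\nu').
\end{align*}
Both series converge absolutely and involve only $\nu,\nu'\in\N^D$. By \eqref{eq:M}, $\hat G(k)\wedge\hat K(-l)=0$. This is \eqref{eq:coef} for $B=J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Clearly $(i)$ implies $(ii)$. By Theorem \ref{thm:main} applied to slices, and Fubini's theorem, $(iii)$ says that $(C_A)$ holds whenever $1\leq|A|\leq2$. Since $n\geq3$, Corollary \ref{cor:compact} shows that $(ii)$ implies $(iii)$.

Assume $(iii)$. We prove $(C_A)$ by induction on $m=|A|$. Let $m\geq3$, and suppose that $(C_B)$ holds for all non-empty $B\subsetneq A$. By Lemma \ref{lem:regular}, either $(C_A)$ holds, or $F(\cdot,\zeta)\in\cR_m^2$ for almost every $\zeta\in\T^{A^c}$. In the second case, almost every slice $F(\cdot,\zeta)$ satisfies the hypothesis of Proposition \ref{prop:top}, so $(C_A)$ holds again. Theorem \ref{thm:main} now gives $(i)$. The last assertion is the case $g=\bar f$.
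\end{proof}

\section{Essentially commuting Toeplitz operators on the bidisc}\label{sec:bidisc}

In this section we solve the one-variable conditions explicitly, and then test the solutions against $(C_{\{1,2\}})$.

\begin{proof}[Proof of Theorem \ref{thm:bidisc}]
If the commutator is compact, then $(C_{\{1\}})$ and $(C_{\{2\}})$ hold by Corollary \ref{cor:compact}. They also hold in each of the cases $(a)$, $(b)$, $(c)$, because almost every one-variable slice of $F=(f,g)$ then takes its values in an affine complex line. We therefore assume these two conditions. We must show that the commutator has finite rank, that one of $(a)$, $(b)$, $(c)$ holds, and that the commutator vanishes exactly as stated.

\smallskip
\emph{Finite rank.} By Lemma \ref{lem:regular}$(ii)$, $g\in\cR_2$. A function in $\cR_1$ has a Hankel matrix of finite rank, by Kronecker's theorem. Taking tensor products, we see that $[\hat f(\alpha+\gamma)]$ and $[\hat g(\alpha+\gamma)]$ have finite rank. By \eqref{eq:corner}, so does $[T_f,T_g]$.

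\smallskip
\emph{The normal forms.} The pairs $\partial_zF$ and $\partial_wF$ are non-zero. Their directions
\[
r_1=[\partial_zf:\partial_zg],\qquad r_2=[\partial_wf:\partial_wg]
\]
are rational maps into the projective line. By Lemma \ref{lem:regular}$(ii)$, $r_1$ depends only on $w$, and $r_2$ depends only on $z$. Affine changes preserve these properties.

Suppose that one direction, say $r_1$, is constant. After a linear change, $\partial_zg=0$, that is, $g=b(w)$. If $b$ is constant, we subtract it and obtain $(a)$. Otherwise $\partial_wf/b'(w)$ is a function $a(z)$ of $z$ alone, so $f=a(z)b(w)+c(z)$. Evaluating at two points of $\T$ where $b$ takes different values shows that $a,c\in\cR_1$. This is $(b)$. In this case $T_f=T_a\otimes T_b+T_c\otimes I$ commutes with $T_g=I\otimes T_b$.

Suppose now that neither direction is constant. Fix $z_0\in\T$ and make a linear change so that $r_2(z_0)=[1:0]$. Then
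\[
p(z)=-\frac{\partial_wf}{\partial_wg},\qquad q(w)=-\frac{\partial_zf}{\partial_zg}
\]
are non-constant rational functions, and $p(z_0)=\infty$. By construction,
\[
f+p(z)g=u(z),\qquad f+q(w)g=v(w)
\]
for some rational functions $u$ and $v$. Hence $(p(z)-q(w))\,g=u(z)-v(w)$. The function $g$ is finite outside finitely many horizontal and vertical lines. So, for all but finitely many $x\in\C$, we have $u(z)=v(w)$ whenever $p(z)=q(w)=x$. Call the common value $\phi(x)$. It is the average of $u$ over the fibre $p^{-1}(x)$, a symmetric rational function of the points of that fibre, and is therefore rational in $x$. This proves \eqref{eq:interp}.

Fix $w\in\T$. The first identity in \eqref{eq:interp} shows that $\phi$ has no finite pole in $p(\T)$; the same argument applies to $q(\T)$. Moreover, $\phi(p)/p=f/p+g$ stays bounded as $z\to z_0$. Hence $\phi(x)=c_1x+c_0+o(1)$ as $x\to\infty$. Replacing $(f,g)$ by $(f-c_0,g-c_1)$, we arrange that $\phi(\infty)=0$. This is $(c)$.

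\smallskip
\emph{Commutativity in case $(c)$.} Write
\[
\phi(x)=\sum_\lambda\sum_{r\geq1}c_{\lambda,r}(x-\lambda)^{-r},\qquad
s_\lambda=\frac1{p(z)-\lambda},\qquad t_\lambda=\frac1{q(w)-\lambda},
\]
where $\lambda$ runs over the poles of $\phi$. Then $s_\lambda,t_\lambda\in\cR_1$. The solution of \eqref{eq:interp} depends linearly on $\phi$, and for the single term $(x-\lambda)^{-r}$ it is given by
\[
g=-\sum_{\substack{i+j=r+1\\ i,j\geq1}}s_\lambda^i\,t_\lambda^j,\qquad
f+\lambda g=\sum_{\substack{i+j=r\\ i,j\geq0}}s_\lambda^i\,t_\lambda^j .
\]
Functions of one variable do not contribute to $F_{\{1,2\}}^\pm$. Therefore
\[
F^\pm_{\{1,2\}}=\sum_\lambda\sum_{i,j\geq1}(s_\lambda^i)^\pm\,(t_\lambda^j)^\pm\,\xi_{\lambda,i+j},
\qquad
\xi_{\lambda,r}=c_{\lambda,r}\,(1,0)+c_{\lambda,r-1}\,(\lambda,-1).
\]
By \eqref{eq:poles}, $(s_\lambda^i)^+=0$ if $\lambda\notin p(\D_e)$. The functions $(s_\lambda^i)^+$ with $\lambda\in p(\D_e)$ and $i\geq1$ are linearly independent, because a non-trivial combination of the corresponding $s_\lambda^i$ has a pole in $\D_e$. The same statements hold for $t_\lambda$, and for the negative parts with $\D$ in place of $\D_e$. It follows that
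\[
W^\pm:=\operatorname{span}\{\hat F(\pm k):k\in\N^2\}=\operatorname{span}\{\xi_{\lambda,r}:\lambda\in\Lambda^\pm,\ r\geq2\}.
\]
A simple pole $\lambda$ contributes the line $\C(\lambda,-1)$, and different poles give different lines. A pole of order $r\geq2$ contributes all of $\C^2$, since $\xi_{\lambda,r}$ and $\xi_{\lambda,r+1}$ are independent. By Theorem \ref{thm:main}, the operators commute exactly when $W^+=0$, or $W^-=0$, or $W^+$ and $W^-$ are the same line. These are the three possibilities in the statement.
\end{proof}

\section{Some related questions}\label{sec:questions}

Theorem \ref{thm:main} applies to all bounded symbols, but our proof of Theorem \ref{thm:reduction} relies on the separated denominator of $f$. Proposition \ref{prop:indep} shows that smoothness cannot replace this hypothesis. We have not settled the cases in between.

\smallskip
\noindent(\textbf{I}) Does Theorem \ref{thm:reduction} hold when $f$ and $g$ are arbitrary rational functions without poles on $\T^n$? Does it hold when they are real-analytic?

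\smallskip
The examples of finite rank in Remark \ref{rem:examples} live on the bidisc, and they have no counterpart in $\cR_n$ for $n\geq3$.

\smallskip
\noindent(\textbf{II}) For $3\leq n<\infty$, can two Toeplitz operators with bounded symbols on $H^2(\D^n)$ have a non-zero commutator of finite rank?

\end{document}
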